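# The Hodge rank of ACM bundles: counterexamples and a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Ravindra state that, for an ACM bundle $E$ of small regularity on a general hypersurface $X$, every nonzero class in $H^n(X,E\otimes\Omega^n_X)$, with $n=\lfloor\dim X/2\rfloor$, yields a trivial summand of $E$. We show that this is false in every dimension and degree in which it is not vacuous. We also construct a universal Ulrich bundle, whose nonexistence they deduce. We then give a short proof of a corrected theorem, valid for every ACM bundle on every smooth hypersurface of dimension at least two.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero. Let $R=k[x_0,\dots,x_N]$, with irrelevant ideal $\mathfrak m$. Let $X=V(f)\subset\mathbb P^N$ be a smooth hypersurface of degree $d$ and dimension $D=N-1\ge2$. Put
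$$n=\lfloor D/2\rfloor,\qquad c=nd-2n-2,\qquad H(E)=H^n(X,E\otimes\Omega_X^n).$$
A vector bundle $E$ on $X$ is *ACM* if $H^i_*(E):=\bigoplus_jH^i(X,E(j))$ vanishes for $0<i<D$. Let $p:\mathcal X\to S$ be the universal family of smooth hypersurfaces of degree $d$, so that $S$ is open in $|\mathcal O_{\mathbb P^N}(d)|$.

The main theorem of Biswas and Ravindra [BR, Theorem 1.3] is the following assertion.

> **(BR)** Let $E$ be an ACM bundle on a general $X$, with $\operatorname{reg}E\le c$ and $\operatorname{reg}E^\vee\le c$. Then any nonzero class in $H(E)$ gives rise to a direct summand $\mathcal O_X$ of $E$. In particular, $\dim H(E)\le\operatorname{rk}E$.

By their convention, "general" means that $(X,E)$ is a fibre of a family of ACM bundles on $\mathcal X\times_SS'$, for some étale map $S'\to S$.

**I do not give a simpler proof of (BR), because (BR) is false.** The rank bound already fails for $E=\mathcal O_X$ on a quintic fourfold. There $\operatorname{reg}\mathcal O_X=4=c$, but $\dim H(\mathcal O_X)=h^{2,2}(X)=581$.

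One might hope to save the splitting assertion by allowing only classes that come from $\mathbb P^N$, or only classes killed by the Kodaira–Spencer map. We show that it fails for these classes too.

### Results

Let $h\in H^1(X,\Omega^1_X)$ be the hyperplane class. Define the space of *ambient classes*
$$A(E)=\{s\,h^n: s\in H^0(E)\}\subset H(E).$$
Write $M=H^0_*(E)$, $M'=H^0_*(E^\vee)$ and $J=(\partial f/\partial x_0,\dots,\partial f/\partial x_N)$.

**Theorem A (the corrected theorem).** *Let $E$ be any ACM bundle of rank $r$ on any smooth $X$.*

1. *The map $s\mapsto sh^n$ induces an isomorphism $(M/\mathfrak mM)_0\cong A(E)$. Moreover $\dim A(E)\le dr$, with equality if and only if $E$ is Ulrich.*
2. *If $D$ is odd, then $H(E)=A(E)$. If $D$ is even, then $H(E)/A(E)$ is dual to $(M'/JM')_{c+d}$.*
3. *Let $\zeta=sh^n$. Then $s:\mathcal O_X\to E$ is the inclusion of a direct summand if and only if $\zeta h^{D-n}\neq0$. The largest $t$ such that $\mathcal O_X^{\oplus t}$ is a summand of $E$ is the rank of $h^{D-n}:A(E)\to H^D(E\otimes\omega_X)$.*

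**Theorem B.** *For every $d\ge2$ there is a vector bundle $\mathcal U$ on $\mathcal X$, flat over $S$, whose restriction to every fibre is a nonzero Ulrich bundle.*

This disproves [BR, Theorem 1.2], which says that no such bundle exists when $d\ge3$ and $D\ge4$.

**Theorem C.** *Suppose that $D$ is odd and $c\ge d-1$, or that $D$ is even and $2c\ge d-1$. Then every smooth $X$ carries an ACM bundle $E\ne0$ with the following properties:*

- *$E$ extends to a family of ACM bundles over all of $S$;*
- *$\operatorname{reg}E\le c$ and $\operatorname{reg}E^\vee\le c$;*
- *$E$ has no summand $\mathcal O_X$, and $\dim H(E)\ge d\operatorname{rk}E>\operatorname{rk}E$.*

*If $c\ge d-1$, one can even arrange that $\dim A(E)=d\operatorname{rk}E$.*

*For all other pairs $(D,d)$, the hypotheses of* (BR) *force $H(E)=0$.*

Thus (BR) fails exactly in the following cases, and is vacuous in the rest.

| $D$ | 2 | 3 | 4 | 5 | 6 | 7 | $\ge8$ |
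|---|---|---|---|---|---|---|---|
| (BR) fails for | $d\ge7$ | no $d$ | $d\ge4$ | $d\ge5$ | $d\ge3$ | $d\ge4$ | $d\ge3$ |

### Earlier work, and what is new

Every smooth hypersurface carries an Ulrich bundle, by work of Backelin and Herzog [BH]; see also [HUB]. The matrices in §4 are the classical generalized Clifford matrices of [C, BHS, BH]. The only addition here is to track their degrees in the coefficients of $f$, so that they define a bundle over all of $S$. Mondal and Mukherjee [MM] study Ulrich bundles in families and prove existence on smooth quadric fibrations. Our bundles have very large rank, so they do not conflict with rank bounds such as [LRT].

For $E=\mathcal O_X$, Theorem A(2) is Griffiths' description of primitive cohomology [G]. Parts of A(1) and the odd case of A(2) appear, correctly, in [BR, Proposition 3.5, Lemma 4.1, Corollary 4.2]. The duality argument for A(3) follows the idea of [BR, Lemma 2.1], credited there to Arrondo–Malaspina and Arrondo–Tocino.

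The contributions of this paper are:

- the disproof of (BR), with its exact range of failure;
- the universal bundle of Theorem B;
- the replacement Theorem A, whose proof needs no deformation theory, genericity or regularity bound;
- the identification of the faulty step in [BR], in §6.

I know of no earlier correction of (BR). No result of [BR] is used in the proofs below.

## 2. Projection to $\mathbb P^D$

Let $\pi:X\to\mathbb P^D$ be the projection from a point outside $X$. It is finite and flat of degree $d$. Let $E$ be ACM of rank $r>0$. Horrocks' theorem [H] says that a bundle on $\mathbb P^D$ without intermediate cohomology is a sum of line bundles. Hence
$$\pi_*E=\bigoplus_{i=1}^{dr}\mathcal O(-a_i),\qquad \pi_*(E^\vee)=\bigoplus_{i=1}^{dr}\mathcal O(a_i-d+1).\tag{1}$$
The second formula follows from the first by duality for $\pi$, since $\omega_X\otimes\pi^*\omega_{\mathbb P^D}^{-1}=\mathcal O_X(d-1)$.

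So $M$ is free over the coordinate ring of $\mathbb P^D$, with generators in degrees $a_i$. Likewise $M'$ is free, with generators in degrees $d-1-a_i$. Since $\pi_*$ preserves the cohomology of all twists,
$$\operatorname{reg}E=\max a_i,\qquad\operatorname{reg}E^\vee=d-1-\min a_i.\tag{2}$$
The bundle $E$ is *Ulrich* if all the $a_i$ are zero. See [B, Theorem 2.3] for equivalent definitions.

## 3. Proof of Theorem A

Put $\widetilde\Omega^q=\Omega^q_{\mathbb P^N}|_X$. For $q\ge1$, the exterior powers of the Euler and conormal sequences are
$$0\to\widetilde\Omega^q\to\Lambda^qR_1\otimes\mathcal O_X(-q)\to\widetilde\Omega^{q-1}\to0,\tag{3}$$
$$0\to\Omega_X^{q-1}(-d)\to\widetilde\Omega^q\to\Omega^q_X\to0.\tag{4}$$
Tensor both with $E$, and consider the graded $R$-modules
$$P^{i,q}=H^i_*(E\otimes\widetilde\Omega^q),\qquad Q^{i,q}=H^i_*(E\otimes\Omega_X^q).$$
For $q=0$, both equal $H^i_*(E)$.

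The connecting map $P^{i-1,q-1}\to P^{i,q}$ of (3) is, up to sign, cup product with the class of the Euler sequence, which is the hyperplane class. Since $E$ is ACM, this map is surjective for $0<i<D$ and bijective for $1<i<D$. For $i=q=1$ its kernel is $\mathfrak mM$. Therefore
$$P^{n,n}\cong M/\mathfrak mM,\qquad\text{and}\qquad P^{i,q}=0\ \text{ for }q<i<D.\tag{5}$$

Sequence (4) gives the exact sequence
$$Q^{i,q-1}(-d)\to P^{i,q}\to Q^{i,q}\xrightarrow{\ \delta\ }Q^{i+1,q-1}(-d)\to P^{i+1,q}.\tag{6}$$
By (5), $\delta$ is injective for $q<i<D$. If $q<i$ and $i+q<D$, applying $\delta$ repeatedly embeds $Q^{i,q}$ in $H_*^{i+q}(E)(-qd)=0$. Thus
$$Q^{i,q}=0\quad\text{for }q<i\text{ and }i+q<D.\tag{7}$$

**Part 1.** By (7), $Q^{n,n-1}=0$. So $P^{n,n}\to Q^{n,n}$ is injective, and (5) gives $A(E)\cong(M/\mathfrak mM)_0$. The generators of $M$ from §2 also generate it over $R$, so
$$\dim A(E)\le\#\{i:a_i=0\}\le dr.\tag{8}$$
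If $\dim A(E)=dr$, then all the $a_i$ vanish. Conversely, if they all vanish, then $(M/\mathfrak mM)_0=M_0$ has dimension $dr$.

**Part 2.** If $D=2n+1$, then $Q^{n+1,n-1}=0$ by (7). So $H(E)=A(E)$ by (6).

Now let $D=2n$. For $1\le q\le n$ put
$$C_q=\operatorname{coker}\big(P^{D-q,q}\to Q^{D-q,q}\big).$$
Then $H(E)/A(E)=(C_n)_0$. For $2\le q\le n$, both $P^{D-q+1,q}$ and $P^{D-q+1,q-1}$ vanish by (5). So (6) gives
$$C_q\cong Q^{D-q+1,q-1}(-d)=C_{q-1}(-d).$$
For $q=1$, it gives $C_1\cong\ker\big(H^D_*(E)(-d)\to P^{D,1}\big)$.

Since $H^{D-1}_*(E)=0$, sequence (3) embeds $P^{D,1}$ in $H^D_*(E)(-1)^{N+1}$. The composite $\mathcal O_X(-d)\to\widetilde\Omega^1\to\mathcal O_X(-1)^{N+1}$ is given by the partial derivatives of $f$. We obtain an isomorphism of graded $R$-modules
$$C_n\cong\{\xi\in H^D_*(E)(-nd):J\xi=0\}.\tag{9}$$
Finally, $\omega_X=\mathcal O_X(d-2n-2)$, so $H^D(E(-nd))$ is Serre dual to $M'_{c+d}$. The condition $J\xi=0$ says that the functional $\xi$ vanishes on $(JM')_{c+d}$.

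**Part 3.** The class $h^D\in H^D(\omega_X)\cong k$ is nonzero, because $\deg X\ne0$ in $k$. Serre duality pairs $sh^D$ with $\varphi\in H^0(E^\vee)$ to give $\varphi(s)h^D$. Hence $sh^D\neq0$ if and only if $\varphi(s)=1$ for some $\varphi$, that is, if and only if $s$ splits.

For the same reason, the rank of $s\mapsto sh^D$ equals the rank of the pairing $H^0(E)\times H^0(E^\vee)\to k$. This rank is at least $t$ exactly when there are $s_1,\dots,s_t$ and $\varphi_1,\dots,\varphi_t$ with $(\varphi_i(s_j))$ the identity matrix. That happens exactly when $\mathcal O_X^{\oplus t}$ is a summand of $E$. ∎

For $\mathcal O_X$ on a quintic fourfold, Theorem A recovers the number quoted in the introduction:
$$1+\dim(R/J)_9=1+\tbinom{14}5-6\tbinom{10}5+15\tbinom65=581.$$

## 4. Proof of Theorem B

Let $\mu_1,\dots,\mu_m$ be the monomials of degree $d$, and let $F=\sum_jt_j\mu_j$ be the universal form. Write
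$$t_j\mu_j=\ell_{j,0}\,\ell_{j,1}\cdots\ell_{j,d-1}.$$
Here $\ell_{j,i}$ is one of the variables $x_0,\dots,x_N$ for $i<d-1$, and $\ell_{j,d-1}$ is $t_j$ times such a variable.

**A $d$-th root of $F$.** Fix a primitive $d$-th root of unity $\varepsilon$. Take the free $k[t,x]$-module with basis $e_v$, where $v\in\{0,\dots,d-1\}^m$. Let $v[j]$ denote $v$ with its $j$-th entry increased by $1$ modulo $d$. Define endomorphisms
$$B_je_v=\varepsilon^{v_1+\dots+v_{j-1}}\,\ell_{j,v_j}\,e_{v[j]}.$$
Directly from the definition, $B_j^d=t_j\mu_j\cdot\mathrm{id}$, and $B_jB_i=\varepsilon B_iB_j$ for $i<j$.

Whenever $ZY=\varepsilon YZ$, we have $(Y+Z)^d=Y^d+Z^d$. Indeed, for $0<i<d$ the coefficient of $Y^iZ^{d-i}$ is the Gaussian binomial coefficient
$$\prod_{l=1}^i\frac{1-\varepsilon^{d-l+1}}{1-\varepsilon^l}=0.$$
By induction on the number of summands, $B=\sum_jB_j$ satisfies $B^d=F\cdot\mathrm{id}$.

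Put $|v|=\sum_jv_j$. For $i\in\mathbb Z/d$, let $L_i$ be the span of the $e_v$ with $|v|\equiv i$. Each $L_i$ has rank $b=d^{m-1}$, and $BL_i\subset L_{i+1}$. The maps $\Phi=B:L_0\to L_1$ and $\Psi=B^{d-1}:L_1\to L_0$ therefore satisfy
$$\Psi\Phi=F\cdot\mathrm{id},\qquad\Phi\Psi=F\cdot\mathrm{id}.\tag{10}$$

**Homogeneity.** Put $w(v)=\lfloor|v|/d\rfloor$, and let $e_v\in L_0$.

- If $v_j<d-1$, then $w(v[j])=w(v)$, and $\ell_{j,v_j}$ has bidegree $(0,1)$ in $(t,x)$.
- If $v_j=d-1$, then $w(v[j])=w(v)-1$, and $\ell_{j,v_j}$ has bidegree $(1,1)$.

Hence $\Phi$ defines a map of bundles on $S\times\mathbb P^N\subset\mathbb P^{m-1}\times\mathbb P^N$:
$$\Phi:\bigoplus_{e_v\in L_0}\mathcal O(-w(v),-1)\longrightarrow\bigoplus_{e_v\in L_1}\mathcal O(-w(v),0).$$
Let $\mathcal U$ be its cokernel.

**Local freeness.** By (10), $\Phi$ is injective and $F$ annihilates $\mathcal U$. So $\mathcal U$ is a sheaf on the divisor $\mathcal X$, of projective dimension at most one on $S\times\mathbb P^N$. By the Auslander–Buchsbaum formula, its nonzero stalks are maximal Cohen–Macaulay over $\mathcal O_{\mathcal X}$. Since $\mathcal X$ is smooth, they are free. Since $p$ is flat, $\mathcal U$ is flat over $S$.

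**The fibres.** Specialize $F$ to $f$. By (10), $\Phi$ remains injective, so $U=\mathcal U|_X$ has a resolution
$$0\to\mathcal O_{\mathbb P^N}(-1)^{b}\to\mathcal O_{\mathbb P^N}^{b}\to U\to0.$$
Thus $U$ is ACM, and $H^0_*(U)$ has Hilbert series $b/(1-z)^{D+1}$. Comparison with (1) shows that all the $a_i$ vanish. So $U$ is Ulrich, of rank $b/d=d^{m-2}$. ∎

## 5. Proof of Theorem C

**The vacuous cases.** Let $E\neq0$ satisfy the hypotheses of (BR). By (2),
$$2c\ge\operatorname{reg}E+\operatorname{reg}E^\vee\ge d-1.$$
So no such $E$ exists when $2c<d-1$.

If $A(E)\ne0$, then some $a_i$ is zero by (8), and (2) gives $c\ge\operatorname{reg}E^\vee\ge d-1$. So for odd $D$ and $c<d-1$, we have $H(E)=A(E)=0$.

**The counterexamples.** In all remaining cases $2c\ge d-1$, that is, $(2n-1)d\ge4n+3$. In particular $d\ge3$, and $d\ge7$ if $n=1$.

Let $U=\mathcal U|_X$, of rank $r$. For an integer $a$, let $E=U(-a)$. It extends over $S$ as $\mathcal U(-a)$. All its numbers $a_i$ equal $a$, so
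$$\operatorname{reg}E=a,\qquad\operatorname{reg}E^\vee=d-1-a.$$
A summand $\mathcal O_X$ would give nonzero sections of both $E$ and $E^\vee$. By (1) this requires $a\le0$ and $a\ge d-1$, which is impossible. It remains to choose $a$.

*Case 1: $c\ge d-1$.* Take $a=0$. Both regularities are at most $c$, and $\dim A(E)=dr$ by Theorem A(1).

*Case 2: $D$ is even and $2c\ge d-1$.* Take $a=d-1-c$. Then $\operatorname{reg}E\le c$ and $\operatorname{reg}E^\vee=c$. By (1), $\dim M'_{c+j}=dr\binom{D+j}D$ for $j\ge0$. The ideal $J$ is generated by $D+2$ forms of degree $d-1$, so Theorem A(2) gives
$$\dim H(E)\ge\dim M'_{c+d}-(D+2)\dim M'_{c+1}=dr\left[\binom{D+d}{D}-(D+1)(D+2)\right].$$
If $D=2$, then $d\ge7$ and the bracket is at least $24$. If $D\ge4$, then $d\ge3$ and the bracket is at least $(D+1)(D+2)(D-3)/6\ge5$. In both cases $\dim H(E)\ge dr$. ∎

**Remarks.**

1. Changing the regularity bounds cannot repair (BR) for $d\ge2$. By (2), a bundle with a trivial summand has both regularities at least $d-1$. Any upper bounds that admit such a bundle also admit $U$, whose two regularities are $0$ and $d-1$.

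2. Corollary 1.4 of [BR] is also false. It asserts that, for $D\ge4$, an ACM bundle on a general $X$ with $h^0(E(-1))=0\ne h^0(E)$ and $\operatorname{reg}E\le c$ is a sum of line bundles. For $d\ge3$ we have $c\ge0$, so $U$ meets these conditions. But no twist of $U$ has a trivial summand, and every line bundle on $X$ is some $\mathcal O_X(j)$ by the Grothendieck–Lefschetz theorem.

## 6. The error in the original proof, and what survives

The tangent space to $S$ at $X$ is $H^0(\mathcal O_X(d))$. The proof in [BR] uses the Kodaira–Spencer map
$$\kappa_E:H(E)\to\operatorname{Hom}\big(H^0(\mathcal O_X(d)),\,H^{n+1}(E\otimes\Omega_X^{n-1})\big).$$
Up to sign it is given by $\kappa_E(\zeta)(g)=g\cdot\delta(\zeta)$, with $\delta$ as in (6). In particular, it kills $A(E)$. The following is essentially the infinitesimal Lefschetz theorem of [BR, Proposition 3.9 and Theorem 3.10], which is correct.

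**Proposition D.** *If $E$ is ACM and $\operatorname{reg}E^\vee\le c$, then $\ker\kappa_E=A(E)$.*

*Proof.* For odd $D$ this follows from $H(E)=A(E)$. Let $D$ be even and $\kappa_E(\zeta)=0$. Then $R_d$ annihilates the image of $\zeta$ in $C_n$. By (9), the corresponding functional on $M'_{c+d}$ vanishes on $R_dM'_c$. By §2, $M'$ is generated in degrees at most $c$, so $R_dM'_c=M'_{c+d}$. The functional is therefore zero, and $\zeta\in A(E)$. ∎

**The faulty step** is [BR, Remark 3.11], which is used in the proofs of their Theorems 4.3 and 1.2. It claims that a class lies in $\ker\kappa_E$ whenever it extends to a section of $R^np_*(\mathcal E\otimes\Omega^n_{\mathcal X/S})$. But at a general point of $S$, *every* class extends locally, by generic base change. The map $\kappa_E$ is an obstruction to lifting a class from relative to absolute differential forms, which is a different problem.

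For an explicit failure, let $D$ be even, $c\ge d-1$ and $E=U^\vee$. Then $H^0(E)=0$, so $\kappa_E$ is injective by Proposition D. Yet $H(E)$ is Serre dual to $H(U)\neq0$, and for general $X$ all its classes extend. The odd-dimensional case in [BR] is reduced to the even one and inherits the error.

Restricting (BR) to classes in $\ker\kappa_E$ does not help. If $c\ge d-1$, then $\ker\kappa_U=A(U)$ has dimension $dr$, although $U$ has no trivial summand. If $c<d-1$, then $\ker\kappa_E=A(E)=0$ for every $E$ satisfying the hypotheses.

The missing hypothesis is that the class pair nontrivially with a class that is itself killed by the Kodaira–Spencer map. This condition is both necessary and sufficient.

**Corollary E.** *Let $D$ be even, and let $E$ be ACM with $\operatorname{reg}E\le c$ and $\operatorname{reg}E^\vee\le c$. For $\zeta\in H(E)$, the following are equivalent:*

1. *$\zeta=sh^n$ for a split injection $s:\mathcal O_X\to E$;*
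2. *$\kappa_E(\zeta)=0$, and $\zeta$ has nonzero Serre pairing with some element of $\ker\kappa_{E^\vee}$.*

*Proof.* By Proposition D, the two kernels are $A(E)$ and $A(E^\vee)$. The pairing of $sh^n$ with $\varphi h^n$ is $\varphi(s)h^D$. It is nonzero for some $\varphi\in H^0(E^\vee)$ exactly when $s$ splits. ∎

## References

[B] A. Beauville, *An introduction to Ulrich bundles*, Eur. J. Math. 4 (2018), 26–36.

[BH] J. Backelin and J. Herzog, *On Ulrich-modules over hypersurface rings*, in Commutative Algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 63–68.

[BHS] J. Backelin, J. Herzog and H. Sanders, *Matrix factorizations of homogeneous polynomials*, in Algebra: Some Current Trends, Lecture Notes in Math. 1352, Springer, 1988, 1–33.

[BR] I. Biswas and G. V. Ravindra, *The Hodge rank of ACM bundles and Franchetta's conjecture*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 561–579; arXiv:2306.03587. Statements and numbering are taken from the arXiv version. The published abstract makes the same claims.

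[C] L. N. Childs, *Linearizing of n-ic forms and generalized Clifford algebras*, Linear and Multilinear Algebra 5 (1978), 267–278.

[G] P. Griffiths, *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969), 460–541.

[H] G. Horrocks, *Vector bundles on the punctured spectrum of a local ring*, Proc. London Math. Soc. (3) 14 (1964), 689–713.

[HUB] J. Herzog, B. Ulrich and J. Backelin, *Linear maximal Cohen–Macaulay modules over strict complete intersections*, J. Pure Appl. Algebra 71 (1991), 187–202.

[LRT] A. F. Lopez, D. Raychaudhury and Y. Takahashi, *A linear lower bound on the Ulrich complexity of hypersurfaces*, arXiv:2607.03944.

[MM] S. Mondal and A. Mukherjee, *On relative Ulrich bundles and generalized Clifford algebras*, arXiv:2604.01611.
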